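\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\N{\mathbf{N}}

\numberwithin{equation}{section}

\begin{document}

\title{Three intervals and the equation $x+y=z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Lindqvist showed that two colours force infinitely many
monochromatic solutions to $x+y=z^2$ in $\N$, whereas three colours do not.
We prove the two-colour statement in half a page, by counting the integers
of each colour in two adjacent intervals and in their union.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the equation $x+y=z^2$ in finite colourings of
the positive integers. Its solution $x=y=z=2$ is always monochromatic, and
Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs} found a colouring with $16$
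colours in which no other solution is. Green and Lindqvist \cite{gl} then
determined how many colours are really needed. Our purpose is to give a
simpler proof of their theorem.

\begin{theorem}[Green--Lindqvist]\label{main}
One can $3$-colour $\N$ so that $x=y=z=2$ is the only monochromatic solution
to $x+y=z^2$. If $\N$ is $2$-coloured, however, then infinitely many
solutions are monochromatic.
\end{theorem}

The first assertion is easy, and in Section \ref{three} we verify it using the
dyadic construction of \cite{gl}. The difficulty lies in the second. Its
original proof uses the arithmetic regularity lemma, Weyl's inequality and a
theorem of Lagarias, Odlyzko and Shearer. The simplest earlier proof we know
of is an elementary one due to Pach \cite{pach}. Assuming that no solution is
monochromatic, he takes $k$ and $k+1$ of different colours and shows that, up
to about $k^2$, the colouring is monotone on each residue class modulo $2k+1$.
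He then compares the points at which these classes change colour, applies a
sumset argument modulo $2k+1$ to show that $[0.2k,0.8k]$ is monochromatic, and
obtains a contradiction from a second sumset computation.

Our argument, given in Section \ref{two}, runs as follows. If no solution is
monochromatic, then an interval whose endpoints add up to $z^2$ has at most
half of its elements in the colour of $z$. We write down two adjacent
intervals which for this reason are each at most half red, while their union
is at most half blue. One of the two has an odd number of elements, and so
this is impossible.

Several ingredients are borrowed. The ideas of starting at a change of colour
and of pairing $x$ with $z^2-x$ are Pach's. In particular, the way we find the
colour of $5m+4$ below is a single step of his monotonicity argument. Two
colour changes in opposite directions are played against each other by Liu,
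Pach and S\'andor \cite{lps}. Our choice of endpoints adapts the old device
for finding three integers whose pairwise sums are squares, familiar from
Problem~1 of the 2021 International Mathematical Olympiad. What appears to be
new is the count over three intervals, which replaces all of the work with
residue classes and sumsets.

We remark that the proof finds a monochromatic solution in any $2$-colouring
of $[N,7N^4]$, provided $N\geq 14$ is even. It therefore also recovers the
finite versions of the theorem in \cite{gl} and \cite{pach}, where the
intervals are $[N,CN^8]$ and $[N,10^4N^4]$ respectively, with $N$ large. Kim,
Liu and Pach \cite{klp} obtain the still shorter interval
$[N,\lceil N^2/2\rceil^2]$ for large $N$. Both \cite{klp} and \cite{lps} treat
$x+y=p(z)$ for general polynomials $p$, which we do not attempt.

\emph{Notation.} We write $\N=\{1,2,\dots\}$, and all intervals are intervals
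of integers. A \emph{solution} is a triple $(x,y,z)\in\N^3$ with $x+y=z^2$. As
in \cite{gl} and \cite{pach}, its entries need not be distinct.

\section{The dyadic 3-colouring}\label{three}

Here we prove the first assertion of Theorem \ref{main}, following
\cite[Section 2]{gl} with cosmetic changes. Colour the blocks
$B_i=[2^i,2^{i+1})$, $i=0,1,2,\dots$, one after another. Give all of $B_i$ a
colour that was not used for any earlier block $B_j$ with $|2j-i|\leq 1$. There
are at most two such blocks, so three colours suffice.

Consider a monochromatic solution with $x\leq y$, and let $y\in B_i$ and
$z\in B_j$. From $y<z^2\leq 2y$ we get $2^i<z^2<2^{i+2}$. Hence
$|2j-i|\leq 1$, and in particular $j\leq i$. The colouring rules out $j<i$, so
$j=i\leq 1$. Thus $2\leq x+y\leq 6$, which forces $z=2$ and $x+y=4$. Since
$1\in B_0$ and $3\in B_1$ have different colours, $x=y=2$.

\section{Proof of the main theorem}\label{two}

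It remains to deal with two colours. Colour $\N$ red and blue, and suppose that
only finitely many solutions are monochromatic. Fix an even $N\geq 14$ such
that no solution with $x,y,z\geq N$ is monochromatic.

\begin{lemma}\label{half}
Suppose that $N\leq a\leq b$ and $a+b=z^2$, where $z\geq N$. Then at most half
of the elements of $[a,b]$ have the colour of $z$.
\end{lemma}

\begin{proof}
The map $x\mapsto z^2-x$ permutes $[a,b]$, and it sends every element with the
colour of $z$ to an element of the other colour.
\end{proof}

We first choose three values of $z$. The even numbers $N$ and $N^2/2$ have
different colours, because $N^2/2+N^2/2=N^2$. So there is an even $m$ with
$N\leq m\leq N^2/2-2$ such that $m$ and $m+2$ have different colours; say $m$
is red and $m+2$ is blue. The identities
\[
m+(m^2-m)=m^2,\qquad (m^2-m)+(5m+4)=(m+2)^2
\]
show in turn that $m^2-m$ is blue and that $5m+4$ is red. Somewhere between
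$m+2$ and $5m+4$, then, a blue number is followed by a red one. That is, for
some $t$ with $m+2\leq t\leq 5m+3$,
\[
m \text{ is red},\qquad t \text{ is blue},\qquad t+1 \text{ is red}.
\]

Now put $h=m^2/2$, an integer, and consider the adjacent intervals
\[
I=[h-t,\ h+t],\qquad J=[h+t+1,\ t^2+t-h].
\]
They have $2t+1$ and $t^2-m^2>0$ elements respectively. All of these elements
are at least $N$, since $h-t\geq 7m-(5m+3)\geq N$. The endpoints of $I$ add up
to $m^2$, those of $J$ to $(t+1)^2$, and those of $I\cup J$ to $t^2$.

By Lemma \ref{half}, at most half of $I$ is red and at most half of $J$ is
red. As $|I|$ is odd, strictly less than half of $I\cup J$ is red. But the
lemma also says that at most half of $I\cup J$ is blue. This contradiction
proves Theorem \ref{main}. \qed

\medskip

\emph{Remark.} We have used only the colours of integers between $N$ and
$(5m+4)^2$, and $(5m+4)^2<(5N^2/2)^2<7N^4$. Hence, for every even $N\geq 14$,
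each $2$-colouring of $[N,7N^4]$ has a monochromatic solution, as stated in the
introduction. For odd $N\geq 13$ one may apply this with $N+1$ in place of $N$.

\end{document}
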